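\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Rt}{\mathrm{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\sprod}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Orbit spaces of Weyl groups acting on compact tori:\\ polynomial descriptions of optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
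The orbit space of a Weyl group on the compact torus can be described by a polynomial matrix inequality in the fundamental invariants. We determine the least degree of such an inequality for every irreducible root system of rank at least $2$. The least total degree is $2$. The least weighted degree is twice the second largest degree of a fundamental invariant. If the size of the matrix may not exceed the rank, it is twice the largest one, and a Gram matrix with a closed formula attains it. For $\mathrm{E}_8$ the two optima are $10$ and $12$, while the known Hankel matrix has weighted degree $480$.

We also determine exactly which sizes of that Hankel matrix describe the orbit space. For $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$, $\mathrm{E}_8$ the smallest are $10$, $22$, $23$, $92$, in place of the known $12$, $27$, $28$, $120$.
\end{abstract}

\tableofcontents

\section{Introduction}

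Let $\Rt$ be an irreducible root system of rank $n\geq 2$ with Weyl group $\W$. The fundamental invariants of $\W$ map the compact torus onto a compact set $\cT\subseteq\R^n$, the real $\TT$--orbit space. Generalized Chebyshev polynomials $T_\mu$ are orthogonal on this set \cite{HW}, and minimizing an invariant trigonometric polynomial amounts to minimizing an ordinary polynomial over it \cite{HMMR}. A \textbf{description} of $\cT$ is a symmetric matrix $P$ with entries in $\R[z]=\R[z_1,\ldots,z_n]$ such that
\[
\cT=\{z\in\R^n\mid P(z)\succeq 0\}.
\]
No auxiliary variables are allowed. Systems of scalar inequalities are included as diagonal matrices.

Hubert, Metzlaff and Riener \cite{HMR} used Hermite quadratic forms to give a description for the types $\mathrm{A}$, $\mathrm{B}$, $\mathrm{C}$, $\mathrm{D}$, $\mathrm{G}$. It is a Hankel matrix, with one formula in the Chebyshev basis for all five types. Metzlaff \cite{Met} recently extended this to $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$, $\mathrm{E}_8$, with sizes $12$, $27$, $28$, $120$. The degree of these matrices grows with their size. Since it determines the lowest order of a semi--definite relaxation that can use the matrix, one wants to know how small the degree of a description can be. This article answers that question.

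Besides the total degree in $z$, we consider the degrees that are compatible with the Chebyshev basis (see Section~\ref{sec:prelim}). Call a dominant vector $\xi\neq0$ \textbf{admissible} if $-\xi\in\W\xi$. It defines a weighted degree with
\[
\deg_\xi z_i=d_i:=\sprod{\omega_i,\xi},\qquad\text{so that}\qquad \deg_\xi T_\mu=\sprod{\mu,\xi}\quad(\mu\text{ dominant}),
\]
where the $\omega_i$ are the fundamental weights. The degree of a matrix is the largest degree of an entry. The main example is the coroot of the highest root, for which we call $\deg_\xi$ the \textbf{level}. Weighted degrees of this kind filter the relaxations in \cite{HMMR}. We write $D_1\geq D_2$ for the two largest of $d_1,\ldots,d_n$, counted with multiplicity.

\begin{theorem}\label{thm:main}
Let $\Rt$ be any irreducible root system of rank $n\geq2$.
\begin{enumerate}
\item There is a description $Q$ of total degree $2$ with $\deg_\xi Q=2D_2$ for all admissible $\xi$. Every description $P$, of any size, has total degree at least $2$ and satisfies $\deg_\xi P\geq 2D_2$.
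\item Let $S$ be the constant matrix that passes to real coordinates (the identity if $-1\in\W$). The $n\times n$ matrix
\begin{equation}\label{eq:G}
G:=S\,\Gamma\,S^t,\qquad \Gamma_{ij}:=-\frac1{|\W|}\sum_{w\in\W}\sprod{\omega_i,w\omega_j}\,T_{\omega_i+w\omega_j},
\end{equation}
is a description with $\deg_\xi G=2D_1$ for all admissible $\xi$. Every description $P$ of size at most $n$ satisfies $\deg_\xi P\geq 2D_1$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares the levels. Outside the types $\mathrm{A}$ and $\mathrm{E}_6$, no description is smaller than $G$ (Proposition~\ref{prop:size}).

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc|c}
 & \multicolumn{2}{c|}{\cite{HMR,Met}} & \multicolumn{2}{c|}{$G$} & $Q$\\
type & size & level & size & level & level\\ \hline
$\mathrm{A}_n$ & $n+1$ & $2n+2$ & $n$ & $2$ & $2$\\
$\mathrm{C}_n$ & $n$ & $2n$ & $n$ & $2$ & $2$\\
$\mathrm{B}_3$, $\mathrm{D}_4$ & $n$ & $2n$ & $n$ & $4$ & $2$\\
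$\mathrm{B}_n$ $(n\geq4)$, $\mathrm{D}_n$ $(n\geq5)$ & $n$ & $2n$ & $n$ & $4$ & $4$\\
$\mathrm{G}_2$ & $3$ & $6$ & $2$ & $4$ & $2$\\
$\mathrm{F}_4$ & $12$ & $24$ & $4$ & $6$ & $4$\\
$\mathrm{E}_6$ & $27$ & $54$ & $6$ & $6$ & $4$\\
$\mathrm{E}_7$ & $28$ & $56$ & $7$ & $8$ & $6$\\
$\mathrm{E}_8$ & $120$ & $480$ & $8$ & $12$ & $10$
\end{tabular}
\caption{The level of $G$ is optimal for size at most $n$. The level of $Q$ is optimal among all sizes.}\label{tab}
\end{table}

Our second result concerns the Hankel matrices themselves. For a weight $\lambda\neq0$, let $H^{(m)}_\lambda$ be the $m\times m$ matrix of \cite{HMR} with $\lambda$ in place of $\omega_1$; see \eqref{eq:H}.

\begin{theorem}\label{thm:hankel}
Let $\cO:=\W\lambda\cup-\W\lambda$. Then $H_\lambda^{(m)}$ is a description if and only if
\[
m>\nu(\lambda):=\max_{\rho\in\Rt}\frac{|\cO|+|\cO\cap\rho^\perp|-|\cO\cap\R\rho|}{4}.
\]
For $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$, $\mathrm{E}_8$, the smallest such $m$ over all $\lambda$ is $10$, $22$, $23$, $92$.
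\end{theorem}

The type $\mathrm{G}_2$ shows what an optimal description looks like. The variables $z_1,z_2$ have levels $1,2$, and $\cT$ is described by
\begin{equation}\label{eq:G2}
\begin{bmatrix}
3(2z_1+1)&z_2+6z_1+2&0\\
z_2+6z_1+2&(2z_1+1)^2&0\\
0&0&2z_2+1-3z_1^2
\end{bmatrix}.
\end{equation}
This matrix is quadratic, and the variable of highest level enters linearly with a constant coefficient. We construct a matrix of this shape in general. We start from $G$, add one row and column to make it linear in the top variable, make the coefficient of that variable constant by a congruence, and then lower the degree in the other variables to $2$. For the lower bound, a description of smaller degree would be jointly affine in the variables of two adjacent nodes of the Dynkin diagram. The corresponding sections of $\cT$ would then be convex, and we show that one of them has a cusp.

Several ingredients are not new. The matrix $G$ is the toric form of the Gram matrix of Procesi and Schwarz \cite{PS}, whose approach is discussed in \cite{HMR}; what we add is its optimality. The bordered matrix, its linearity in one variable and the nondegeneracy of the coefficient are due to Dubrovin and Zhang \cite{DZ}, who used them to construct Frobenius manifolds. We include proofs of these facts. The reduction to degree $2$ combines a symmetric linearization as in \cite{HMV} with a penalty term as in Finsler's lemma \cite{Fin}. Exploiting linearity in the invariants of high degree is the idea behind the half--degree principle \cite{Rie}.

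Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:tools} contains two lemmas on matrix polynomials. Section~\ref{sec:constr} constructs $G$ and $Q$. Section~\ref{sec:lower} gives the lower bounds and completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:hankel} is proved in Section~\ref{sec:hankel}.

\section{The $\TT$--orbit space of a Weyl group}\label{sec:prelim}

Standard facts on root systems are taken from \cite[Ch.~V, VI]{Bou}, whose numbering we follow.

\subsection{Invariants and real points}

The root system $\Rt$ is reduced and spans a Euclidean space $V$. Its simple roots are $\rho_1,\ldots,\rho_n$ and its weight lattice is $\Omega$. We extend the inner product bilinearly to $V_\C$. Let $\Lambda$ be $2\pi$ times the coroot lattice, and write $\equiv$ for congruence modulo $\Lambda$. The functions $\ee^\mu(p):=\exp(\ii\sprod{\mu,p})$, $\mu\in\Omega$, span the coordinate ring $\C[\Omega]$ of the algebraic torus $V_\C/\Lambda$. The compact torus is $V/\Lambda$. Set
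\[
\Theta_\mu:=\frac1{|\W|}\sum_{w\in\W}\ee^{w\mu},\qquad\theta_i:=\Theta_{\omega_i}.
\]
The $\theta_i$ are algebraically independent and generate $\C[\Omega]^\W$ \cite[Ch.~VI, \S3, Thm.~1]{Bou}.

Let $\sigma$ be the involution of the Dynkin diagram with $-\omega_i\in\W\omega_{\sigma(i)}$. Put $\widehat\theta_i:=\theta_i$ if $\sigma(i)=i$, and
\[
\widehat\theta_i:=\frac{\theta_i+\theta_{\sigma(i)}}2,\qquad\widehat\theta_{\sigma(i)}:=\frac{\theta_i-\theta_{\sigma(i)}}{2\ii}\qquad\text{if }i<\sigma(i).
\]
This defines the matrix $S$ with $\vartheta:=(\widehat\theta_1,\ldots,\widehat\theta_n)^t=S\,(\theta_1,\ldots,\theta_n)^t$. The \textbf{real $\TT$--orbit space} is
\[
\cT:=\vartheta(V)\subseteq[-1,1]^n.
\]
The Chebyshev polynomial $T_\mu\in\C[z]$ is defined by $T_\mu\circ\vartheta=\Theta_\mu$. An invariant that is real on $V$ is a real polynomial in $\vartheta$.

\begin{lemma}\label{lem:real}
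Every $z\in\R^n$ equals $\vartheta(u+\ii v)$ for some $u,v\in V$. A point $\vartheta(u+\ii v)$ is real if and only if there is $w\in\W$ with $wu\equiv u$ and $wv=-v$. It lies in $\cT$ if and only if $v=0$.
\end{lemma}
\begin{proof}
The map $\vartheta:V_\C/\Lambda\to\C^n$ is the quotient by a finite group. So it is surjective and its fibres are the orbits. Moreover, $\vartheta(\overline p)=\overline{\vartheta(p)}$.
\end{proof}

Let $\delta:=\omega_1+\ldots+\omega_n$, and let $J:=\ee^\delta\prod_{\rho>0}(1-\ee^{-\rho})$ be the Weyl denominator. The anti--invariants in $\C[\Omega]$ are the invariant multiples of $J$ \cite[Ch.~VI, \S3, Prop.~2]{Bou}. The \textbf{discriminant} $\Delta\in\R[z]$ is defined by $\Delta\circ\vartheta=J^2$. We write $\leq$ for the dominance order on weights.

\begin{lemma}\label{lem:jac}
The Jacobian determinant of $\vartheta$ is a nonzero constant multiple of $J$.
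\end{lemma}
\begin{proof}
It is anti--invariant, its exponents are $\leq\delta$, and $\ee^\delta$ occurs in it. The only strictly dominant weight $\leq\delta$ is $\delta$.
\end{proof}

\subsection{Weighted degrees}

Let $\xi$ be admissible. Then $d_i=d_{\sigma(i)}$, and $d_i>0$ because $\Rt$ is irreducible. In particular, $S$ preserves $\deg_\xi$. For $\mu=\sum\beta_i\omega_i$ dominant, $\theta_1^{\beta_1}\cdots\theta_n^{\beta_n}$ is a nonzero multiple of $\Theta_\mu$ plus a combination of $\Theta_{\mu'}$ with dominant $\mu'<\mu$. This triangularity gives
\begin{equation}\label{eq:deg}
\deg_\xi F=\max\{\sprod{\mu,\xi}\mid\ee^\mu\text{ occurs in }F\circ\vartheta\}\qquad(0\neq F\in\C[z]).
\end{equation}
Write $i\sim j$ for adjacent nodes and $m_{ij}:=-\sprod{\rho_i,\rho_j^\vee}\geq1$. Since $\xi$ is dominant,
\begin{equation}\label{eq:cartan}
2d_i-\sum_{j\sim i}m_{ij}d_j=\sprod{\rho_i,\xi}\geq0.
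\end{equation}
Hence $d_j\leq2d_i$ for $i\sim j$, and $i\mapsto d_i$ is concave along every path of the diagram.

\subsection{The central node}

In type $\mathrm{A}_n$ with $n$ even, $\sigma$ has no fixed point, so $D_1=D_2$. We exclude that case in this subsection. The following node is the one singled out in \cite{DZ}.

\begin{definition}
The \textbf{central node} $k$ is the middle node in type $\mathrm{A}$, the branching node in types $\mathrm{D}$ and $\mathrm{E}$, and the long end of the multiple edge in types $\mathrm{B}$, $\mathrm{C}$, $\mathrm{F}$, $\mathrm{G}$.
\end{definition}

By inspection, $\sigma(k)=k$, the root $\rho_k$ is long, and each component of the diagram without $k$ is of type $\mathrm{A}$ and attached to $k$ at one of its ends. In particular, $\omega_k$ is admissible.

\begin{lemma}\label{lem:top}
For every admissible $\xi$, we have $d_k=D_1\leq2D_2$. For $\xi=\omega_k$, we have $d_i<d_k$ whenever $i\neq k$.
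\end{lemma}
\begin{proof}
Let $j\sim k$. We deduce $d_j\leq d_k$ from \eqref{eq:cartan} at the node $k$. This is immediate if $m_{kj}\geq2$, and also in type $\mathrm{A}$, where the two neighbours of $k$ have equal degree. In all other cases, the remaining neighbours $j'$ satisfy $\sum_{j'} m_{kj'}\geq2$ and $d_{j'}\geq d_k/2$, so $2d_k\geq d_j+d_k$. The inequality is strict if $\sprod{\rho_k,\xi}>0$. By concavity, $d_i$ does not increase along paths leaving $k$. Finally, $d_k\leq2d_j\leq2D_2$.
\end{proof}

\begin{lemma}\label{lem:monic}
For $\xi=\omega_k$, we have $2\sum_id_i=(n+1)d_k$. As a polynomial in $z_k$, the discriminant $\Delta$ has degree $n+1$ and constant leading coefficient.
\end{lemma}
\begin{proof}
Let $\Rt'$ be the root system with base $\{\rho_i\mid i\neq k\}$. Let $\W'$ be its Weyl group and $2\delta'$ the sum of its positive roots. The vector $2\delta-2\delta'$ is orthogonal to $\Rt'$, so it is a multiple of $\omega_k$. In a component of type $\mathrm{A}_r$, the simple root $\rho_j$ next to $k$ has coefficient $r$ in $2\delta'$, and $\sprod{\rho_j,\rho_k^\vee}=-1$. Therefore $\sprod{2\delta-2\delta',\rho_k^\vee}=2+(n-1)$, that is, $2\delta-2\delta'=(n+1)\omega_k$. Pairing with $\omega_k$ gives the first claim.

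By \eqref{eq:deg}, $\deg_\xi\Delta=(n+1)d_k$. It remains to show that $z_k^{n+1}$ occurs in $\Delta$. Grade $\C[\Omega]$ by $\sprod{\cdot,\omega_k}$, and let $\operatorname{in}(f)$ be the top component of $f$. If $\Delta^{\mathrm{top}}$ is the top weighted homogeneous part of $\Delta$, then
\begin{equation}\label{eq:top}
\Delta^{\mathrm{top}}\bigl(S\,(\operatorname{in}\theta_1,\ldots,\operatorname{in}\theta_n)^t\bigr)=\operatorname{in}(J^2)=\ee^{2\delta}\prod_{0<\rho\in\Rt'}(1-\ee^{-\rho})^2 .
\end{equation}
The exponents of $\operatorname{in}\theta_i$ form the orbit $\W'\omega_i$. Indeed, each has the form $\omega_i-\sum_{j\neq k}c_j\rho_j$ with $c_j\geq0$. If it is dominant for $\Rt'$, then it is dominant for $\Rt$, and so equals $\omega_i$.

Choose $u$ in the span of $\Rt'$ such that $\sprod{\rho_j,u}=2\pi/(r+1)$ for the simple roots of each component $\mathrm{A}_r$. The right side of \eqref{eq:top} is nonzero at $u$. The $r+1$ weights of the standard representation of $\mathrm{A}_r$ take as values at $u$ the roots of a polynomial $Y^{r+1}-c$. For $i$ in that component, $\operatorname{in}\theta_i(u)$ is a multiple of an elementary symmetric function of these roots, of degree between $1$ and $r$. So $\operatorname{in}\theta_i(u)=0$ for all $i\neq k$. Thus $\Delta^{\mathrm{top}}$ is nonzero at a point of the $z_k$--axis.
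\end{proof}

\section{Symmetric matrix polynomials}\label{sec:tools}

The two lemmas of this section do not involve root systems. In both, $y=(y_1,\ldots,y_l)$ is a tuple of variables.

\subsection{Making a coefficient constant}

\begin{lemma}\label{lem:const}
Let $d_0,\ldots,d_n,d\in\R$ with $2\sum_id_i=(n+1)d$. Let $B=(B_{ij})_{0\leq i,j\leq n}$ be symmetric over $\R[y]$ with $\det B\neq0$. Assume that $B_{ij}=0$ if $d_i+d_j<d$, and that $B_{ij}$ is constant if $d_i+d_j=d$. Then there is a matrix $U$ over $\R[y]$ with $\det U=1$ such that $U^tBU$ is constant.
\end{lemma}
\begin{proof}
Let $B_0$ arise from $B$ by keeping only the entries with $d_i+d_j=d$. A nonzero term of the Leibniz formula for $\det B$ has $d_i+d_{\pi(i)}\geq d$ for all $i$. Summing over $i$ forces equality throughout. So $\det B_0=\det B\neq0$.

With $Z=\operatorname{diag}(d_i)$, we have $ZB_0+B_0Z=dB_0$. The same identity follows for $B_0^{-1}$, so $(B_0^{-1})_{ij}\neq0$ implies $d_i+d_j=d$. Hence $N:=B_0^{-1}(B-B_0)$ has $N_{ij}\neq0$ only if $d_j>d_i$, and $N$ is nilpotent. Put
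\[
U:=(I+N)^{-1/2}=\sum_{j=0}^n\binom{-1/2}{j}N^j.
\]
From $N^tB_0=B_0N$ we get $U^tB_0=B_0U$, and so $U^tBU=B_0U(I+N)U=B_0$.
\end{proof}

\subsection{Reduction to degree two}

\begin{lemma}\label{lem:quad}
Let $A$ be a symmetric $m\times m$ matrix over $\R[y]$, let $B_0$ be a constant symmetric $m\times m$ matrix, and let $\tau$ be a further variable. There is a symmetric matrix $Q$ whose entries are linear combinations of $1$, $\tau$, $y_i$, $y_iy_j$, such that
\[
Q(y,\tau)\succeq0\quad\Longrightarrow\quad A(y)+\tau B_0\succeq0
\]
at all real points, and such that the converse holds whenever $y\in[-1,1]^l$.
\end{lemma}
\begin{proof}
Write $A=A_0+\sum_{\beta\in\cE}A_\beta y^\beta$, where $\cE$ is a finite set of nonzero exponents that is closed under passing to nonconstant divisors of $y^\beta$. Let $K:=|\cE|$. For $\beta\in\cE$, choose $i(\beta)$ with $\beta_{i(\beta)}>0$, and set $\beta^-:=\beta-e_{i(\beta)}$. For vectors $a_0,a_\beta,b_\beta\in\R^m$, put
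\[
r_\beta:=a_\beta-y_{i(\beta)}a_{\beta^-},\qquad
s_\beta:=b_\beta-A_\beta a_0-\sum_{\gamma\in\cE,\ \gamma^-=\beta}y_{i(\gamma)}b_\gamma .
\]
Let $Q$ be the matrix, of size $m(2K+1)$, of the quadratic form
\begin{equation}\label{eq:Q}
a_0^t(A_0+\tau B_0)a_0+\sum_{\beta\in\cE}\Bigl(a_0^tA_\beta a_\beta-b_\beta^tr_\beta+K|r_\beta|^2+K|s_\beta|^2\Bigr).
\end{equation}
Its entries have the required shape.

Stack the $a_\beta,b_\beta,r_\beta,s_\beta,A_\beta$ for $\beta\in\cE$ into $a,b,r,s,\mathbf A$. Then
\[
r=M a-C a_0,\qquad s=M^tb-\mathbf Aa_0,
\]
where $M$ is block unitriangular, $M^{-1}C$ has the blocks $y^\beta I_m$, and each block of $M^{-1}$ is zero or a monomial times $I_m$. So $(a_0,r,s)$ are linear coordinates. Substituting $a=M^{-1}(r+Ca_0)$ and $b^t=(s+\mathbf Aa_0)^tM^{-1}$, the terms $a_0^t\mathbf A^tM^{-1}r$ cancel, and \eqref{eq:Q} becomes
\[
a_0^t\bigl(A(y)+\tau B_0\bigr)a_0-s^tM^{-1}r+K\bigl(|r|^2+|s|^2\bigr).
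\]
Taking $r=s=0$ gives the implication. On $[-1,1]^l$, the operator norm of $M^{-1}$ is at most $K$. So the last two terms have a nonnegative sum, which gives the converse.
\end{proof}

\section{Descriptions of low degree}\label{sec:constr}

\subsection{The Gram matrix}

\begin{theorem}\label{thm:gram}
The matrix $G$ from \eqref{eq:G} is a description. Its determinant is a nonzero constant multiple of $\Delta$, and $\deg_\xi G_{ij}\leq d_i+d_j$ for every admissible $\xi$.
\end{theorem}
\begin{proof}
From $\nabla\ee^\mu=\ii\mu\,\ee^\mu$ we obtain $\Gamma_{ij}\circ\vartheta=\sprod{\nabla\theta_i,\nabla\theta_j}$, and hence $G_{ij}\circ\vartheta=\sprod{\nabla\widehat\theta_i,\nabla\widehat\theta_j}$. So $G$ has real coefficients and is positive semi--definite on $\cT$. The claims on the determinant and the degrees follow from Lemma~\ref{lem:jac} and \eqref{eq:deg}.

Let $z\in\R^n\setminus\cT$. By Lemma~\ref{lem:real}, $z=\vartheta(p)$ with $p=u+\ii v$ and $v\neq0$, and some $w\in\W$ satisfies $wp\equiv\overline p$ and $wv=-v$. The stabilizer of $p$ in the torus fixes $v$. Therefore $w'p\mapsto\ii w'v$, $w'\in\W$, is a well--defined vector field on the finite orbit of $p$. By interpolation, it agrees there with the gradient of an element of $\C[\Omega]$. Averaging over $\W$ gives an invariant $f$ with
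\[
\nabla f(p)=\ii v,\qquad\nabla f(\overline p)=\ii wv=-\ii v.
\]
The invariant $f^*(q):=\overline{f(\overline q)}$ also has gradient $\ii v$ at $p$. Since $(f+f^*)/2$ is real on $V$, it equals $F\circ\vartheta$ for some $F\in\R[z]$. By the chain rule,
\[
\nabla F(z)^t\,G(z)\,\nabla F(z)=\sprod{\ii v,\ii v}<0 .\qedhere
\]
\end{proof}

\subsection{The quadratic matrix}

\begin{theorem}\label{thm:Q}
There is a description $Q$ of total degree at most $2$ with $\deg_\xi Q\leq2D_2$ for all admissible $\xi$.
\end{theorem}
\begin{proof}
In type $\mathrm{A}$ the level equals the total degree, so $G$ is quadratic. For $\mathrm{A}_n$ with $n$ even, we have $D_1=D_2$ and take $Q=G$. In all other cases, let $k$ be the central node and let $y$ consist of the $z_i$ with $i\neq k$. Until the last paragraph, degrees refer to $\xi=\omega_k$. Put $d_0:=0$, and consider the matrix
\[
\widetilde G:=\begin{bmatrix}d_k&g^t\\ g&G+gg^t/d_k\end{bmatrix},\qquad g:=(d_1z_1,\ldots,d_nz_n)^t,
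\]
with rows indexed by $0,\ldots,n$. The Schur complement of the entry $d_k>0$ is $G$. So $\widetilde G$ is a description, $\det\widetilde G=d_k\det G$, and $\deg_\xi\widetilde G_{ij}\leq d_i+d_j$.

We claim that $\widetilde G$ is affine in $z_k$. By Lemma~\ref{lem:top}, every entry other than $\widetilde G_{kk}$ has degree less than $2d_k$. In $\widetilde G_{kk}=G_{kk}+d_kz_k^2$, the only multiple of $z_k^2$ that the degree allows is $z_k^2$ itself. The terms in $\ee^{2\omega_k}$ cancel in $\sprod{\nabla\theta_k,\nabla\theta_k}+\sprod{\omega_k,\omega_k}\theta_k^2$, and all other exponents are $<2\omega_k$. By triangularity, $z_k^2$ does not occur.

Thus $\widetilde G=A'(y)+z_kB(y)$ with $\deg_\xi B_{ij}\leq d_i+d_j-d_k$. The coefficient of $z_k^{n+1}$ in $\det\widetilde G$ is $\det B$, which is nonzero by Lemma~\ref{lem:monic}. That lemma also gives $2\sum d_i=(n+1)d_k$. So Lemma~\ref{lem:const} applies with $d=d_k$ and yields a description
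\[
U^t\widetilde GU=A(y)+z_kB_0\qquad\text{with $B_0$ constant.}
\]
Apply Lemma~\ref{lem:quad} with $\tau=z_k$. Since $\cT\subseteq[-1,1]^n$, the resulting matrix $Q$ is a description.

The entries of $Q$ involve only $z_k$ and monomials of total degree at most $2$ in $y$. For an arbitrary admissible $\xi$, Lemma~\ref{lem:top} shows that these have degree at most $2D_2$.
\end{proof}

\subsection*{Example: $\mathrm{G}_2$}

The matrix \eqref{eq:G2} has the same shape as $Q$ and can be checked by hand. The torus of $\mathrm{G}_2$ is that of $\mathrm{A}_2$, and the Weyl group is extended by $-1$. If $\zeta$ is the first fundamental invariant of $\mathrm{A}_2$, then $z_1=\operatorname{Re}\zeta$ and $2z_2+1=3|\zeta|^2$. So the last diagonal entry of \eqref{eq:G2} is $3(\operatorname{Im}\zeta)^2$. The values of $\zeta$ fill the deltoid $1-6|\zeta|^2-3|\zeta|^4+8\operatorname{Re}\zeta^3\geq0$. The left side equals
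\[
\tfrac43\bigl(3(2z_1+1)^3-(z_2+6z_1+2)^2\bigr).
\]
It is nonnegative exactly when the upper $2\times2$ block of \eqref{eq:G2} is positive semi--definite.

\section{Lower bounds}\label{sec:lower}

\subsection{Matrices of arbitrary size}

For $I\subseteq\{1,\ldots,n\}$, let $\R^I\subseteq\R^n$ be the corresponding coordinate subspace.

\begin{proposition}\label{prop:nonconvex}
Let $I$ be stable under $\sigma$ and contain two adjacent nodes $a,b$. Then there is $z^0\in\cT$ such that $\Sigma:=\cT\cap(z^0+\R^I)$ is not convex.
\end{proposition}
\begin{proof}
Let $E:=\R\rho_a+\R\rho_b$ and $L:=E^\perp$. The $\omega_i$ with $i\neq a,b$ form a basis of $L$. The reflections in $\rho_a,\rho_b$ generate a group that fixes $L$ pointwise and acts irreducibly on $E$.

\emph{1. Choice of $z^0$.} Put $\eta:=\sum_{i\neq a,b}\omega_i$. Let $i\neq a,b$ and $\mu\in\W\omega_i\setminus\{\omega_i\}$. Then $\omega_i-\mu$ is a nonnegative combination of simple roots. The coefficient of $\rho_i$ is positive, because $\sprod{\omega_i-\mu,\omega_i}>0$. Hence $\sprod{\mu,\eta}<\sprod{\omega_i,\eta}$. It follows that $\ee^\eta|_L$ occurs with nonzero coefficient in the Jacobian determinant of $(\theta_i|_L)_{i\neq a,b}$. So we can choose $u_0\in L$ at which this determinant is nonzero, and such that $\sprod{\rho,u_0}\notin2\pi\Z$ for all roots $\rho\notin E$. (If $n=2$, take $u_0=0$.)

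Let $z^0:=\vartheta(u_0)$, and let $\Phi:L\to\R^n$ be the restriction of $\mathrm d\vartheta(u_0)$. Then $\Phi$ is injective. Since $I$ is stable under $\sigma$, the image $\Phi(L)$ projects onto the coordinates outside $I$:
\begin{equation}\label{eq:transversal}
\Phi(L)+\R^I=\R^n.
\end{equation}

\emph{2. The section has interior points.} By \eqref{eq:transversal}, the set $\{u\in V\mid\vartheta(u)\in z^0+\R^I\}$ is a manifold near $u_0$. By invariance, $\mathrm d\vartheta(u_0)$ vanishes on $E$, so the tangent space of this manifold contains $E$. Follow a curve in it whose initial direction lies in $E$ and is orthogonal to no root in $E$. We reach a point $u_1$ with $J(u_1)\neq0$. By Lemma~\ref{lem:jac}, $\vartheta(u_1)$ is an interior point of $\cT$. Thus $\Sigma$ contains a nonempty open subset of $z^0+\R^I$.

\emph{3. The set $\cT$ is thin at $z^0$.} The function $g:=\sum_i(1-\operatorname{Re}\theta_i)$ on $V$ is invariant and nonnegative. It vanishes only on $\Lambda$, with positive definite Hessian. Let $f(u)$ be the product of the $g(u-t)$, where $t$ runs through the orbit of $u_0$ in $V/\Lambda$. Then $f=F\circ\vartheta$ with $F\in\R[z]$ and $F(z^0)=0$, and $f(u)\geq c|u-u_0|^2$ near $u_0$ for some $c>0$.

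By compactness, every $z\in\cT$ close to $z^0$ is $\vartheta(u_0+x)$ with $x\in V$ small. Put $\varepsilon:=|z-z^0|$. Since $F$ is Lipschitz on $\cT$, we have $|x|^2=O(\varepsilon)$. Write $x=x_L+x_E$ with $x_L\in L$ and $x_E\in E$. On $E$ there is no nonzero invariant linear form, and the invariant quadratic forms are multiples of $|x_E|^2$. So Taylor's formula reads
\[
z-z^0=\Phi(x_L)+|x_E|^2h+O\bigl(|x_L|^2+|x|^3\bigr)
\]
for a fixed $h\in\R^n$. As $\Phi$ is injective, this gives $|x_L|=O(\varepsilon)$. Therefore $z-z^0$ has distance $O(\varepsilon^{3/2})$ from the space $\Pi:=\Phi(L)+\R h$, and $\dim\Pi\leq n-1$.

\emph{4. Conclusion.} Suppose that $\Sigma$ is convex, and let $z^1\in\Sigma$. Applying Step~3 to $z^0+t(z^1-z^0)$ with $t\to0^+$ shows that $z^1-z^0\in\Pi$. By Step~2, $\R^I\subseteq\Pi$. Then \eqref{eq:transversal} gives $\Pi=\R^n$, a contradiction.
\end{proof}

\subsection{Matrices of small size}

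\begin{lemma}\label{lem:divides}
Let $P$ be a description and $r$ its largest rank on $\R^n$. The sum $f$ of the principal $r\times r$ minors of $P$ is a nonzero multiple of $\Delta$.
\end{lemma}
\begin{proof}
At a real point of rank $r$, the value of $f$ is the product of the nonzero eigenvalues. So $f\neq0$.

Let $u\in V$ satisfy $\ee^\rho(u)=1$ for a root $\rho$. The reflection in $\rho$ fixes $u$ modulo $\Lambda$. By Lemma~\ref{lem:real}, $\vartheta(u+\ii\varepsilon\rho)$ lies in $\R^n\setminus\cT$ for all $\varepsilon>0$. If $P$ had rank $r$ at $\vartheta(u)$, it would have $r$ positive eigenvalues at all nearby real points, and so be positive semi--definite there. Hence $f(\vartheta(u))=0$.

Such points $u$ are Zariski dense in the hypersurface $\ee^\rho=1$. The elements $1-\ee^{-\rho}$, $\rho>0$, are squarefree and pairwise coprime in $\C[\Omega]$. So $J$ divides $f\circ\vartheta$. The quotient is anti--invariant, hence an invariant multiple of $J$.
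\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Theorems~\ref{thm:gram} and~\ref{thm:Q}. Let $P$ be a description.

\emph{1.} If $P$ had total degree at most $1$, then $\cT$ would be convex. This contradicts Proposition~\ref{prop:nonconvex} with $I=\{1,\ldots,n\}$. Now suppose $\deg_\xi P<2D_2$, and let $I:=\{i\mid d_i\geq D_2\}$. This set is stable under $\sigma$ and has at least two elements. It is connected by concavity, so it contains two adjacent nodes. No monomial of $P$ is divisible by $z_iz_j$ with $i,j\in I$. Hence $P$ is affine on every $z^0+\R^I$, and all these sections of $\cT$ are convex. This again contradicts Proposition~\ref{prop:nonconvex}.

\emph{2.} Suppose that $P$ has size $m$ and $\deg_\xi P<2D_1$. By the first part, $D_1>D_2$. So the central node $k$ exists, and $d_k=D_1$ by Lemma~\ref{lem:top}. Then $P$ is affine in $z_k$, and its minors have degree at most $m$ in $z_k$. Lemmas~\ref{lem:monic} and~\ref{lem:divides} give $m\geq n+1$.
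\end{proof}

We add a short argument showing that the size $n$ usually cannot be lowered. It iterates the reasoning in an example of Moustrou, Riener and Schabert \cite{MRS}. Some exception is necessary, since a single inequality describes the deltoid.

\begin{proposition}\label{prop:size}
If $\Rt$ is not of type $\mathrm{A}$ or $\mathrm{E}_6$, then every description $P$ has size at least $n$.
\end{proposition}
\begin{proof}
There are a basis $v_1,\ldots,v_n$ of $V$ and $w_i\in\W$ with $w_iv_i=-v_i$ and $w_iv_j=v_j$ for $j>i$. In type $\mathrm{D}$, take $e_1-e_2$ and $e_1+e_2$ with their reflections, followed by $e_3,\ldots,e_n$ with the sign changes of the coordinates $1$ and $i$. The other types contain $n$ mutually orthogonal roots.

Let $r_i$ be the largest rank of $P\circ\vartheta$ on the real span of $v_{i+1},\ldots,v_n$, attained at $u$. It is also the largest rank on the complex span. For $i\geq1$ and small $\varepsilon>0$, the point $\vartheta(u+\ii\varepsilon v_i)$ is real and outside $\cT$. There $P$ has at least $r_i$ positive eigenvalues and a negative one. So $r_{i-1}>r_i$, and $r_0\geq n$.
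\end{proof}

\section{The exact size of the Hermite characterization}\label{sec:hankel}

Fix a weight $\lambda\neq0$ and put $C_l:=(T_{l\lambda}+T_{-l\lambda})/2\in\R[z]$ for $l\in\Z$. The matrix $H=H_\lambda^{(m)}$ is given by
\begin{equation}\label{eq:H}
H_{ij}:=\frac1{2^{i+j+1}}\sum_{l=0}^{i+j}\left(4\binom{i+j-2}{l-1}-\binom{i+j}{l}\right)C_{i+j-2l}\qquad(1\leq i,j\leq m).
\end{equation}
For $\lambda=\omega_1$ this is the formula of \cite{HMR}. Let $z=\vartheta(p)$ be real, and put $c_\mu:=\cos\sprod{\mu,p}$ for $\mu\in\cO$. By the binomial theorem, $H(z)$ is the matrix of the Hermite form
\[
q(f):=\frac1{2|\cO|}\sum_{\mu\in\cO}(1-c_\mu^2)f(c_\mu)^2
\]
on the polynomials $f\in\R[X]$ of degree less than $m$. In particular, $H\succeq0$ on $\cT$.

Call the distinct values $c_\mu\neq\pm1$ the \textbf{nodes}. They are stable under conjugation, and $q$ induces a nondegenerate form on the quotient of $\R[X]$ by the ideal of the nodes. A real node in $(-1,1)$ contributes a positive square, any other real node a negative square, and a pair of nonreal nodes one square of each sign. Let $(n_+,n_-)$ be the signature.

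\begin{lemma}\label{lem:count}
Let $w\in\W$ have order $2$. The group $\{\pm1,\pm w\}$ has at most $\nu(\lambda)$ orbits on $\{\mu\in\cO\mid w\mu\neq-\mu\}$. Equality holds for some reflection $w$.
\end{lemma}
\begin{proof}
Let $\cO^\pm:=\{\mu\in\cO\mid w\mu=\pm\mu\}$. The orbits in $\cO^+$ have two elements, and those outside $\cO^+\cup\cO^-$ have four. So the number of orbits is $(|\cO|+|\cO^+|-|\cO^-|)/4$. For the reflection in $\rho$, this is the expression in the definition of $\nu(\lambda)$.

In general, the pointwise stabilizer of the fixed space of $w$ is generated by reflections \cite[Ch.~V, \S3, Prop.~2]{Bou}. So $w\rho=-\rho$ for some root $\rho$. Then $\cO^+\subseteq\cO\cap\rho^\perp$ and $\cO^-\supseteq\cO\cap\R\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Let $m>\nu(\lambda)$, and let $z=\vartheta(u+\ii v)$ be real with $v\neq0$. The group $\W_u:=\{w\in\W\mid wu\equiv u\}$ is a reflection group, being the linear part of a stabilizer in the affine Weyl group. By Lemma~\ref{lem:real}, $-v\in\W_uv$. Choose a closed chamber of $\W_u$ containing $v$, and let $w$ be the corresponding longest element. The vectors $wv$ and $-v$ are conjugate under $\W_u$ and lie in the opposite closed chamber. So $wv=-v$, and $w$ has order $2$.

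We have $c_{-\mu}=c_\mu$ and $c_{w\mu}=\overline{c_\mu}$. If $w\mu=-\mu$, then $\sprod{\mu,u}\in\pi\Z$, so $c_\mu=\pm\cosh\sprod{\mu,v}$ contributes no positive square. Lemma~\ref{lem:count} now gives $n_+\leq\nu(\lambda)<m$. As $\cO$ spans $V$, some $\sprod{\mu,v}$ is nonzero. For this $\mu$ we have $c_\mu\notin[-1,1]$, so $n_-\geq1$. The polynomials of degree less than $m$ map onto a subspace of the quotient of dimension $\min(m,n_++n_-)>n_+$. This subspace meets a negative definite subspace of dimension $n_-$ nontrivially. Hence $H(z)\not\succeq0$, and $H$ is a description.

Now let $m\leq\nu(\lambda)$, and let $\rho$ attain the maximum in $\nu(\lambda)$. All elements of $\cO$ have the same length. So two of them have the same projection to $\rho^\perp$ only if they are equal or exchanged by the reflection in $\rho$. At a generic point $u\in\rho^\perp$ there are therefore exactly $\nu(\lambda)$ nodes, all in $(-1,1)$. Thus $H(\vartheta(u))\succ0$. For small $\varepsilon>0$, the matrix stays positive definite at $\vartheta(u+\ii\varepsilon\rho)\in\R^n\setminus\cT$. So $H$ is not a description.

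For the weights used in \cite{Met}, the counts are as follows, with $\rho$ a long root.
\[
\begin{array}{c|c|ccc|c}
\Rt&\lambda&|\cO|&|\cO\cap\rho^\perp|&|\cO\cap\R\rho|&\nu(\lambda)\\ \hline
\mathrm{F}_4&\omega_4&24&12&0&9\\
\mathrm{E}_6&\omega_1&54&30&0&21\\
\mathrm{E}_7&\omega_7&56&32&0&22\\
\mathrm{E}_8&\omega_8&240&126&2&91
\end{array}
\]
A short root of $\mathrm{F}_4$ gives only $(24+6-2)/4=7$. Scaling $\lambda$ does not change $\nu(\lambda)$. The long roots of $\mathrm{F}_4$ give $\nu=9$ by duality, and the roots of $\mathrm{E}_6$ give $\nu=(72+30-2)/4=25$. Every other set $\cO$ has at least $96$, $216$, $126$, $2160$ elements in the four types, respectively. For those, $\nu(\lambda)\geq(|\cO|-2)/4$ exceeds the value in the table.
\end{proof}

For the five types of \cite{HMR} and $\lambda=\omega_1$, the number $\nu(\lambda)+1$ is the size given there.

\section*{Conclusion and future work}

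We have determined the least degree of a description of the $\TT$--orbit space, in total degree and in all admissible weighted degrees, and one matrix $Q$ attains all these minima. We have also determined the least weighted degree for matrices of size at most the rank, and the exact range of sizes in which the Hankel pattern is valid.

When $D_1=D_2$, the $n\times n$ matrix $G$ already has the optimal weighted degree. When $D_1>D_2$, the optimum requires size at least $n+1$, and our matrix $Q$ is much larger than that. We have not determined the least size at which the degree $2D_2$ is reached. For the level in type $\mathrm{G}_2$ it is $n+1=3$, by \eqref{eq:G2}.

\end{document}
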